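\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Wg}{W_{\scriptscriptstyle GVW}}
\newcommand{\cT}{{\cal T}}
\newcommand{\cN}{{\cal N}}
\newcommand{\cO}{{\cal O}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Nonperturbative Nonrenormalization\\ of Flux Superpotentials in F-Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetry proof that the Gukov-Vafa-Witten (GVW) superpotential is not renormalized covers Type IIB vacua with constant dilaton, in perturbation theory. We remove both restrictions by replacing its accidental symmetries with the exact duality group and a finiteness condition. On any Calabi-Yau fourfold with nonzero Yukawa coupling, the GVW expression is, up to normalization, the only duality-covariant superpotential which is independent of the K\"ahler moduli and whose gravitino mass and $F$-terms are bounded by the flux energy. For smooth Weierstrass models over a base with very ample anticanonical bundle, we assume only that the superpotential and its gradient stay finite at a generic conifold point. This fixes the term linear in the flux, and forces all higher terms to vanish, with their gradients, at every classical supersymmetric Minkowski vacuum.
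\end{abstract}

\section{Introduction}

The supersymmetric Minkowski vacua of a four-dimensional $N=1$ theory are found by solving $W=\partial_iW=0$. The K\"ahler potential does not enter these equations, so an exact knowledge of the superpotential $W$ locates such vacua even at strong coupling.

There are two ways in which symmetry and holomorphy supply this knowledge. Continuous symmetries can forbid loop corrections \cite{DS,Seiberg}, but they are usually broken by instantons. Exact symmetries can do more, because a holomorphic function is often determined by its transformation law and its singularities. This second method is familiar from supersymmetric gauge theories \cite{ILS} and from modular-invariant supergravities \cite{FLST}. Here we apply it to flux compactifications.

\subsection{Non-renormalization for Flux Vacua}

Four-form flux $G$ on an elliptic Calabi-Yau fourfold $Y$ generates the superpotential \cite{GVW}
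\begin{equation}\label{gvw}
 \Wg=\int_Y G\wedge\Omega\,,
\end{equation}
on which much of modulus stabilization rests \cite{GKP,KKLT}. Burgess, Escoda and Quevedo \cite{BEQ} showed that it is exact to all orders in $g_s$ and $\alpha'$ when the axio-dilaton $\tau$ is constant over the internal space. Their proof uses an $R$ symmetry and a shift symmetry of $\tau$, and so says nothing about D$(-1)$-instantons. It also stops short of general F-theory vacua, because the gradient of $\tau$ carries $R$-charge and allows new invariants. They left this case open, along with the heterotic and Type IIA flux superpotentials.

Exactness is nevertheless widely expected, on dynamical grounds. The K\"ahler moduli enter $W$ only through effects such as fivebrane instantons \cite{Witten}, so the remainder should be computable in eleven-dimensional supergravity at large volume (see \cite{Denef}). For Type IIB orientifolds, including those with no large-volume limit, Becker, Becker, Vafa and Walcher argued for nonperturbative exactness from the tension of BPS domain walls and S-duality \cite{BBVW}. Starting from eq.~\eqref{gvw}, Clingher, Donagi and Wijnholt obtained the Type IIB flux and brane superpotentials plus D$(-1)$-instanton terms \cite{CDW}, and Kim showed in a class of models that these last terms vanish when $\tau$ is constant \cite{Kim}.

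These works do not determine which corrections to eq.~\eqref{gvw} the symmetries would allow. That is the question answered perturbatively in \cite{BEQ}, and it matters because allowed corrections are expected to occur \cite{PVW}. In \S2 we prove two theorems about the part of $W$ which is independent of the K\"ahler moduli. The first holds for every fourfold, and states that $\Wg$ has no nontrivial deformation whose gravitino mass and $F$-terms are bounded by the flux energy. The second concerns smooth Weierstrass models, for which $\tau$ varies over the base. It allows an arbitrary power series in the flux and imposes a boundary condition only at the conifold. Neither theorem uses an expansion in $g_s$ or $\alpha'$, or a supergravity computation of $W$. To our knowledge both are new. In \S3 we show that the second is sharp in two respects, and extend the first to other string theories.

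\section{Non-Renormalization for F-Theory Vacua}

We first collect the geometry we need, then state our assumptions about the four-dimensional theory, and finally prove the two theorems.

\subsection{Fourfolds and Their Periods}

Consider a family of smooth projective Calabi-Yau fourfolds with $h^{3,1}\geq1$, over a connected complex manifold $S$. The allowed fluxes span a flat complex vector bundle $H$, with connection $\nabla$ and symmetric form $\la x,y\ra=\int_Yx\wedge y$. It is the primitive part of $H^4(Y,\mathbb C)$, or the summand of this which is compatible with four-dimensional Lorentz invariance. Type IIB orientifolds of a threefold $X$ with constant dilaton correspond to $H=H^3_-(X)\otimes H^1(T^2)$.

The Hodge filtration $F^p=\bigoplus_{q\geq p}H^{q,4-q}$ consists of holomorphic subbundles, with $(F^p)^\perp=F^{5-p}$. We write
\begin{equation}
 E^p=F^p/F^{p+1}\,,\qquad E=\bigoplus_pE^p\,,\qquad L=E^4\,.
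\end{equation}
Thus $\Omega$ spans $L$, and $E^{4-p}$ is dual to $E^p$. For a holomorphic tangent vector $v$, the derivative $\nabla_v$ induces linear maps $\theta_v:E^p\to E^{p-1}$, which obey
\begin{equation}\label{theta}
 [\theta_v,\theta_w]=0\,,\qquad \la\theta_vx,y\ra=-\la x,\theta_vy\ra\,.
\end{equation}
We always take the family to be \emph{complete}, meaning that it contains all small deformations of its members. The vectors $\theta_v\Omega$ then span $E^3$.

The Hodge decomposition identifies $H$ with $E$ as a smooth bundle, with norm $|x|^2=\int x\wedge *\bar x$. In this identification $\nabla={\cal D}+\theta+\theta^\dagger$, where ${\cal D}$ is the Chern connection of $E$. The classical K\"ahler potential $K=-\ln|\Omega|^2$ satisfies
\begin{equation}\label{wp}
 (\nabla_v+\partial_vK)\,\Omega=\theta_v\Omega\,,\qquad
 K_{v\bar v}=|\theta_v\Omega|^2/|\Omega|^2\,.
\end{equation}
Griffiths' curvature formula \cite{Griffiths,Schmid} states that a holomorphic section $u$ of $E$, or of ${\rm End}\,E$, obeys
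\begin{equation}\label{curv}
 \partial_v\partial_{\bar v}|u|^2=|{\cal D}_vu|^2+|\theta_v^\dagger u|^2-|\theta_vu|^2\,,
\end{equation}
where $\theta$ and $\theta^\dagger$ act on ${\rm End}\,E$ by commutators. We use two standard consequences (see also \cite{Peters,Zuo}).
\begin{itemize}
\item[(I)] \emph{If $S$ is quasi-projective, $u$ is bounded and $\theta u=0$, then ${\cal D}u=\theta^\dagger u=0$, and so $\nabla u=0$.} Indeed $|u|^2$ is a bounded plurisubharmonic function. It extends to a smooth compactification of $S$ and is therefore constant, so the right side of eq.~\eqref{curv} vanishes.
\item[(II)] \emph{For any polarized variation of Hodge structure on a compact curve, a subsheaf of $E^p$ annihilated by $\theta$ has degree $\leq0$.} Indeed the curvature of $E^p$ is non-positive on such a subsheaf, and passing to a subbundle only lowers it.
\end{itemize}

\subsection{Weierstrass Models and the Conifold}\label{sec:node}

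For the second theorem we take a smooth Fano threefold $B$ with $-K_B$ very ample, such as $\mathbb P^3$ or any other smooth toric Fano threefold. The fourfold is
\begin{equation}\label{weier}
 y^2=P\equiv x^3+fx+g\,,\qquad (f,g)\in V=V_4\oplus V_6\,,\qquad V_m=H^0(B,-mK_B)\,,
\end{equation}
with $\Omega=dx\wedge d^3b/y$ in local coordinates $b$ on $B$. Rescaling $x$ and $y$ identifies $(f,g)$ with $(\lambda^4f,\lambda^6g)$ and multiplies the periods by $\lambda^{-1}$. We say that $\Omega$ has weight $-1$.

Let $U$ be a small ball parametrizing the deformations of $B$. It is a point if $B$ is rigid, as in the toric case. By Kodaira-Nakano vanishing these deformations are unobstructed and $\dim V_m$ is constant, so our parameter space is $U\times V$. The smooth members form a complete family. To see this, note that the fibration survives small deformations because $H^2(Y,\cO)=0$ \cite{Kollar}, the section survives because its normal bundle has $H^1(B,K_B)=0$ \cite{Kodaira}, and the fibres remain irreducible cubics.

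Fix $B$, and let $\Delta\subset V$ be the locus of singular fourfolds. A singular point has $y=P=\partial_xP=\partial_bP=0$. Since $-K_B$ is very ample, we can prescribe the values of $f$ at two points, and either the 1-jets of $g$ at two points or its 2-jet at one. A singularity at a given $(b,x)$ therefore imposes five independent affine-linear conditions on $(f,g)$. So the pairs consisting of a fourfold and a singular point form an irreducible variety of dimension $\dim V-1$. At a general such pair $x\neq0$ and $\partial_b^2g$ is arbitrary, so the Hessian of $P$ is nondegenerate and the singularity is a node. Two singular points must lie over different points of $B$, since a cubic has at most one multiple root. They impose ten conditions, while their positions supply eight parameters. Hence $\Delta$ is an irreducible hypersurface, and outside a closed subset $\Delta'$ of codimension at least two in $V$ its members have exactly one node. We call these \emph{conifold points}.

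Near a conifold point the critical value $z$ of $P$ is one of a set of coordinates on $U\times V$, and $Y$ is locally $\sum_{a=1}^5w_a^2=z$. The vanishing four-sphere has a class $\delta\in H$, and the monodromy around $z=0$ is the reflection
\begin{equation}\label{refl}
 r(\xi)=\xi-\la\xi,\delta\ra\,\delta\,,\qquad\la\delta,\delta\ra=2\,.
\end{equation}
On the double cover $t=\sqrt z$ the monodromy is trivial. A polarized variation of Hodge structure with trivial local monodromy extends across the divisor as a polarized variation \cite{Griffiths,Schmid}, so $F^p$, $E^p$ and $\theta_t\equiv\theta_{\partial_t}$ are holomorphic at $t=0$. The form $\Omega$ still spans $L$ there, because $\int\Omega\wedge\bar\Omega$ stays bounded above and away from zero.

In a flat frame $F^p(-t)=rF^p(t)$. At $t=0$, therefore, $r$ preserves the Hodge decomposition and anticommutes with $\theta_t$. Its only odd eigenvector, $\delta$, is real and so has type $(2,2)$. Since $\theta_t$ sends even vectors to multiples of $\delta$, we find
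\begin{equation}\label{parity}
 \theta_tE^4=0\,,\qquad \theta_tE^3\subset\mathbb C\,\delta\,,\qquad
 \theta_t(E^2\cap\delta^\perp)=0\qquad\hbox{at }t=0\,.
\end{equation}
Similarly $\Omega(-t)=r\,\Omega(t)$, so at $t=0$ the vector $\nabla_t\Omega$ is a multiple of $\delta$. It also lies in $F^3$, and hence vanishes. Because
\begin{equation}\label{pole}
 \partial_z=\frac1{2t}\,\partial_t\,,
\end{equation}
it follows that $\Wg$ and its gradient are finite at the conifold. This agrees with the familiar behaviour $\int_\delta\Omega\sim z^{3/2}$.

\subsection{The Effective 4D Theory}

From now on $W$ denotes the term of the exact superpotential which is independent of the K\"ahler moduli, that is, its zero Fourier mode in the four-form axions. It includes all loops and all D$(-1)$-instantons, but not D3-instantons or gaugino condensates. Charged fields are set to zero. We suppress D3-brane positions and three-form axions, which range over compact complex manifolds and so cannot appear in a regular $W$. As in \cite{BEQ}, the flux is treated as a continuous spurion. Both theorems assume the following.
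\begin{enumerate}
\item {\bf Holomorphy:} $W=\sum_{k\geq0}W^{(k)}$, where $W^{(k)}$ is a homogeneous polynomial of degree $k$ in $G$ and is holomorphic in the moduli wherever $Y$ is smooth.
\item {\bf Duality:} $W$ transforms as $\Wg$ does. It depends only on the isomorphism class of $(Y,\Omega,G)$ and scales linearly with $\Omega$. Thus $W^{(k)}$ is a single-valued section of $L^{-1}\otimes{\rm Sym}^kH^*$.
\end{enumerate}
Each theorem also assumes \emph{one} of the following two boundary conditions.
\begin{enumerate}
\setcounter{enumi}{2}
\item {\bf Bounded Energy:} The series converges locally uniformly for all $G$, and there is a constant $C$, of any size, such that throughout moduli space
\begin{equation}\label{energy}
 e^K\Bigl(|W|^2+K^{i\bar\jmath}D_iW\,\overline{D_jW}\Bigr)\leq C\,\bigl(1+|G|^2\bigr)\,,
 \qquad D_i=\partial_i+\partial_iK\,.
\end{equation}
\item {\bf Finiteness at the Conifold:} Each $W^{(k)}$, and its gradient in the moduli at fixed $G$, is bounded near each conifold point.
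\end{enumerate}
By eq.~\eqref{wp} and \S\ref{sec:node}, $\Wg$ satisfies both. The classical $K$ appears in eq.~\eqref{energy} only to measure growth, and we do not assume that it is uncorrected. Neither condition requires corrections to be small.

The constant-dilaton case shows what duality can and cannot do. Under $SL(2,\mathbb Z)$ the fluxes $G_3=F_3-\tau H_3$ and $H_3$ and the superpotential transform as
\begin{equation}
 G_3\to\frac{G_3}{c\tau+d}\,,\qquad H_3\to(c\tau+d)H_3+c\,G_3\,,\qquad W\to\frac W{c\tau+d}\,.
\end{equation}
Write the degree-$k$ part of $W-\Wg$ as a polynomial in $G_3$ and $H_3$, and let $m$ be the highest power of $H_3$ which occurs. The coefficients of $G_3^{k-m}H_3^m$ then have modular weight $k-2m-1$. By the perturbative theorem of \cite{BEQ} they vanish as $\tau\to i\infty$, so they are cusp forms. There are no cusp forms of weight below twelve, and so there is no correction with $k\leq12$. However, $\eta(\tau)^{24}G_3^{13}$ has the right weight. Terms nonlinear in the flux thus need separate attention. Moreover, when $\tau$ varies over the base the moduli space has no upper half-plane factor, and we need a replacement for the theory of modular forms. Facts (I) and (II) provide it.

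\subsection{The Non-Renormalization Theorem}

Every projective Calabi-Yau fourfold belongs to a complete family over a smooth quasi-projective $S$, for instance an open subset of a Hilbert scheme. We use such a family here. Its Yukawa coupling is $\kappa=\la\Omega,\theta_{v_1}\theta_{v_2}\theta_{v_3}\theta_{v_4}\Omega\ra$, which is not identically zero if there is a point of large complex structure.

\medskip\noindent{\bf Theorem 1.} \emph{If $W$ satisfies conditions 1, 2 and 3, then $W=\la G,\phi\,\Omega\ra$ for a constant matrix $\phi$ which commutes with the monodromy. If $\kappa$ is not identically zero, then}
\begin{equation}
 W=c\,\Wg
\end{equation}
\emph{for a constant $c$.}
\medskip

The growth in $G$ allowed by eq.~\eqref{energy} is linear, so Cauchy's estimates give $W^{(k)}=0$ for $k\geq2$. The term $W^{(0)}$ is a bounded section of $L^{-1}=E^0$, and is annihilated by $\theta$. By (I) it is also annihilated by $\theta^\dagger$. But $\theta_v:E^1\to E^0$ is onto whenever $\theta_v\Omega\neq0$, by eq.~\eqref{theta}, so its adjoint is injective and $W^{(0)}=0$.

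This leaves $W=\la G,\Pi\ra$, where $\Omega\mapsto\Pi$ is a global holomorphic map $L\to H$. Taking $G$ large in eq.~\eqref{energy}, and using eq.~\eqref{wp}, gives
\begin{equation}\label{bounds}
 |\Pi|^2\leq C\,|\Omega|^2\,,\qquad
 |(\nabla_v+\partial_vK)\,\Pi|^2\leq C\,|\theta_v\Omega|^2\,.
\end{equation}
We now remove the Hodge components of $\Pi$ one at a time.

Suppose $\Pi\neq0$, and let $p$ be the largest integer such that $\Pi\in F^p$ everywhere. The class of $\Pi$ defines a nonzero holomorphic map $\sigma:E^4\to E^p$, which is bounded by the first inequality. The vector $(\nabla_v+\partial_vK)\Pi$ lies in $F^{p-1}$, with class $\theta_v\sigma\Omega$. The second inequality therefore gives $|\theta_v\sigma\Omega|^2\leq C|\theta_v\Omega|^2$. By completeness,
\begin{equation}\label{sigmap}
 \sigma':E^3\to E^{p-1}\,,\qquad\sigma'(\theta_v\Omega)=\theta_v\,\sigma\Omega\,,
\end{equation}
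is a well-defined, holomorphic and bounded map.

The main step is to extend $\sigma$ to a bounded holomorphic endomorphism $u$ of $E$, of degree $p-4$, which commutes with every $\theta_v$. This is possible because $\sigma$ and $\sigma'$ control the top of the Hodge filtration, and their transposes control the rest.
\begin{itemize}
\item If $p=4$, then $\sigma$ is a function, and $u$ is multiplication by it.
\item If $p=3$, then locally $\sigma\Omega=\theta_w\Omega$ for a holomorphic vector field $w$, and we take $u=\theta_w$. By eq.~\eqref{theta} this commutes with every $\theta_v$. It equals $\sigma$ on $E^4$ and $\sigma'$ on $E^3$, and equals minus their transposes on $E^1$ and $E^2$. It is therefore bounded and independent of the choice of $w$.
\item If $p=2$, we take $u$ to be $\sigma$ on $E^4$, $\sigma'$ on $E^3$, $\sigma^T$ on $E^2$ and zero otherwise. Here $\sigma^T:E^2\to E^0$ is defined by $\la\sigma^T\xi,\Omega\ra=\la\xi,\sigma\Omega\ra$. The commutator $[\theta_v,u]$ vanishes on $E^4$ by eq.~\eqref{sigmap}. It vanishes on $E^3$ because
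\begin{equation}
 \la\theta_v\,u\,\theta_w\Omega,\Omega\ra=\la\theta_v\theta_w\sigma\Omega,\Omega\ra
 =\la\sigma\Omega,\theta_v\theta_w\Omega\ra=\la u\,\theta_v\theta_w\Omega,\Omega\ra\,.
\end{equation}
It vanishes on the other summands because it has degree $-3$.
\item If $p\leq1$, we take $u$ to be $\sigma$ on $E^4$, $\sigma'$ on $E^3$ and zero otherwise. The commutator vanishes on $E^4$ by eq.~\eqref{sigmap}, and elsewhere because it has degree at most $-4$.
\end{itemize}

In every case (I) shows that $u$ is a flat endomorphism of $H$, which is the same as a constant matrix commuting with the monodromy. The vector $u\Omega$ is then a holomorphic section of $F^p$ with the same class as $\Pi$. By eq.~\eqref{wp} it obeys bounds of the form \eqref{bounds}. So $\Pi-u\Omega$ obeys such bounds and lies in $F^{p+1}$. After at most five steps we reach $\Pi=\phi\,\Omega$, where $\phi$ is the sum of the $u$'s.

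Finally, suppose that a step with $p<4$ occurs. By (I), $u$ commutes with $\theta^\dagger$ as well as $\theta$, so $u^\dagger u$ commutes with $\theta$. Also $u^\dagger u\,\Omega=|\sigma|^2\Omega$, where $|\sigma|$ is a nonzero constant since ${\cal D}u=0$. As $u$ annihilates $E^0$,
\begin{equation}
 |\sigma|^2\,\theta_{v_1}\cdots\theta_{v_4}\Omega=u^\dagger u\,\theta_{v_1}\cdots\theta_{v_4}\Omega=0\,,
\end{equation}
and $\kappa$ vanishes identically. If it does not, only the step $p=4$ occurs, and $\phi$ is a number. This proves Theorem 1.

Agreement with the classical result in any one limit, such as weak coupling, sets $c=1$. The matrix $\phi$ is needed when $\kappa=0$. For a rigid threefold, for example, $\int_XG_3\wedge\bar\Omega_X$ satisfies conditions 1--3. Its only effect is a constant linear redefinition of the flux.

\subsection{Arbitrary Dependence on the Flux}

Condition 3 constrains every boundary of moduli space, including those at strong coupling, and it excludes nonlinear terms from the start. For Weierstrass models we can drop it.

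\medskip\noindent{\bf Theorem 2.} \emph{Let $W$ satisfy conditions 1, 2 and 4 on the family \eqref{weier}. Then $W^{(0)}=0$ and $W^{(1)}=c\,\Wg$, with $c$ independent of $f$ and $g$. Near any smooth fourfold, to every order in $G$,}
\begin{equation}\label{structure}
 W=Z\,\Wg+A^{ij}\,\partial_i\Wg\,\partial_j\Wg\,,
\end{equation}
\emph{where $Z$ and $A^{ij}$ are holomorphic in the moduli and the flux.}
\medskip

The proof restricts $W$ to compact curves which meet only conifold singularities. We show that $F^2$ is semipositive on these curves, and then compare with the negative weight of $W$.

We call a vector bundle on a compact curve \emph{positive} if every nonzero quotient bundle has degree $>0$, and \emph{semipositive} if every quotient has degree $\geq0$. These are the ample and nef bundles \cite{Positivity}. Extensions, symmetric powers and tensor products of semipositive bundles are semipositive, and such a tensor product is positive if one factor is. A bundle which receives a generically surjective map from a positive bundle is positive. We repeatedly use the following rule.
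\begin{itemize}
\item[(III)] \emph{A holomorphic map from a positive bundle to the dual of a semipositive bundle is zero.} Otherwise its image would have degree both $>0$ and $\leq0$.
\end{itemize}

\paragraph{The curves.} Fix a point of $U$. Take the coefficients of $f$ and $g$ to be homogeneous polynomials of degrees 4 and 6 in $s=(s_0,s_1)$. This defines a family of fourfolds over $\mathbb P^1$. Evaluation at any $s\neq0$ maps the space of such polynomials linearly onto $V$. By Bertini's theorem a general curve of this kind therefore avoids $\Delta'$ and crosses $\Delta$ transversely, and these general curves sweep out a dense subset of $V$.

The number of crossings is even, because the monodromies have determinant $-1$ and multiply to the identity. Let $\Sigma$ be the double cover of $\mathbb P^1$ branched at the crossings. By \S\ref{sec:node}, the variation of Hodge structure extends over the whole compact curve $\Sigma$. At a branch point $t$ is a local coordinate, and the covering involution acts on the fibres as $r$.

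Since $\Omega$ has weight $-1$ and never vanishes, $L$ is the pull-back of $\cO(1)$ and is positive. The scale-invariant tangent vectors of $U\times V$ along the curve form the semipositive bundle
\begin{equation}
 \cT=(V_4\otimes L^4)\oplus(V_6\otimes L^6)\oplus\cO^{\dim U}\,.
\end{equation}
For a local section $v$ of $\cT$, the operator $\theta_v$ is holomorphic away from the branch points. At a branch point eq.~\eqref{pole} shows that it has at most a simple pole, with residue proportional to $\theta_t$. Thus \emph{$\theta_v\xi$ is regular whenever $\theta_t\xi$ vanishes at $t=0$.}

\paragraph{$F^2$ is semipositive.} By the first of eqs.~\eqref{parity}, the map $\theta:\cT\otimes L\to E^3$ is regular. It is generically onto by completeness, so $E^3$ is positive.

Suppose that $E^2$ is not semipositive. Being self-dual, it then has a subbundle of positive degree. Let $\cN$ be the first step of its Harder-Narasimhan filtration, that is, the largest subbundle which maximizes the ratio of degree to rank \cite{Positivity}. It is semistable of positive degree, and hence positive. It is unique, and hence invariant under the covering involution.

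By (III) the pairing $\cN\otimes\cN\to\cO$ vanishes, so every vector of $\cN$ is null. If $\xi$ lies in the fibre of $\cN$ at a branch point, then so does $\xi-r\xi=\la\xi,\delta\ra\delta$. Since $\delta$ is not null, we must have $\la\xi,\delta\ra=0$. The third of eqs.~\eqref{parity} now shows that
\begin{equation}
 \theta:\cT\otimes\cN\to E^1=(E^3)^*
\end{equation}
is regular, and by (III) it is zero. In particular $\theta$ annihilates $\cN$ in the direction of $\Sigma$, so $\deg\cN\leq0$ by (II). This is a contradiction. Hence $E^2$ is semipositive, and so is $F^2$, which is built from $E^4$, $E^3$ and $E^2$ by extensions.

\paragraph{$W$ vanishes on $F^2$.} The coefficients of $W^{(k)}$ are bounded and single-valued on the local double cover, so they are holomorphic at $t=0$. Restricting the flux to $F^2$ thus gives a regular map on $\Sigma$,
\begin{equation}
 W^{(k)}:L\otimes{\rm Sym}^kF^2\to\cO\,,
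\end{equation}
which is zero by (III). The curves are dense and the point of $U$ was arbitrary. By continuity,
\begin{equation}\label{vanish}
 W^{(k)}(G)=0\qquad\hbox{for all }G\in F^2\,,
\end{equation}
at every smooth fourfold and every conifold point. In particular $W^{(0)}=0$.

\paragraph{The first derivatives.} For $k\geq1$ and $G\in F^2$, define $\Pi(G)\in H$ by
\begin{equation}
 \la\xi,\Pi(G)\ra=\frac{d}{d\epsilon}\,W^{(k)}(G+\epsilon\,\xi)\Big|_{\epsilon=0}\,.
\end{equation}
By eq.~\eqref{vanish} it lies in $(F^2)^\perp=F^3$. Let $\sigma(G)$ be its class in $E^3$. Now let $G$ vary with the moduli as a holomorphic section of $F^2$, and differentiate eq.~\eqref{vanish}. The derivative at fixed flux is found to be
\begin{equation}\label{gradient}
 \partial_vW^{(k)}(G)=-\la\nabla_vG,\Pi(G)\ra=\la[G],\theta_v\sigma(G)\ra\,,
\end{equation}
where $[G]$ is the class of $G$ in $E^2$ and we have used eq.~\eqref{theta}.

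Apply this with $v=\partial_t$ at $t=0$. The left side is $2t\,\partial_zW^{(k)}$, which vanishes there by condition 4. On the right side, the second of eqs.~\eqref{parity} gives $\theta_t\sigma(G)=\ell(G)\,\delta$ for some polynomial $\ell$ on $F^2$. Hence $\ell(G)\la G,\delta\ra=0$ for all $G\in F^2$. The second factor is not the zero polynomial, as the choice $G=\delta$ shows, and so $\ell=0$. It follows that
\begin{equation}
 \theta\sigma:\cT\otimes L\otimes{\rm Sym}^{k-1}F^2\to E^2=(E^2)^*
\end{equation}
is regular on $\Sigma$, and by (III) it is zero. The image of $\sigma:L\otimes{\rm Sym}^{k-1}F^2\to E^3$ is then annihilated by $\theta$, so it has degree $\leq0$ by (II). It is also a quotient of a positive bundle, so it is zero. Using density again,
\begin{equation}\label{prop}
 \Pi(G)\in\mathbb C\,\Omega\qquad\hbox{for all }G\in F^2\,.
\end{equation}

\paragraph{Conclusion.} Near a smooth fourfold choose $h^{3,1}$ local moduli, so that $\Omega$ and the $\nabla_i\Omega$ form a frame of $F^3$. Then $p_0=\Wg$ and $p_i=\partial_i\Wg$ are independent linear functions of $G$ whose common zero set is $F^2$. Complete them to linear coordinates on $H$, and expand $W^{(k)}$ in powers of $p_0$ and $p_i$. Eq.~\eqref{vanish} removes the term of order zero, and eq.~\eqref{prop} removes the first-order terms in the $p_i$. Every remaining term contains $p_0$ or at least two $p_i$'s, which is eq.~\eqref{structure}.

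For $k=1$ this says $W^{(1)}=c\,\Wg$, where $c$ is a single-valued holomorphic function of weight zero on $V\setminus\Delta$. It is bounded near conifold points, so it extends across them, and it extends across $\Delta'$ by Hartogs' theorem. Scale invariance then gives $c(f,g)=c(0,0)$. This proves Theorem 2.

\section{Discussion}

We have extended the symmetry proof of \cite{BEQ} to a varying dilaton and beyond perturbation theory. The $R$ and Peccei-Quinn symmetries are replaced by the monodromy group, together with a boundary condition. For Weierstrass models that condition concerns only the simplest singularity. Nothing is assumed at large complex structure or at points of non-abelian enhancement, and weak coupling is needed only to fix the normalization $c$.

Eq.~\eqref{structure} protects the vacua even if $W$ is nonlinear in the flux. The following statements hold order by order in $G$, and for the sum when it converges locally uniformly. Both $W$ and $\partial_iW$ lie in the ideal generated by $\Wg$ and its first derivatives. Every solution of $\Wg=\partial_i\Wg=0$ on a smooth fourfold therefore solves $W=\partial_iW=0$ at the same point, and no flat direction is lifted at any order in the fields. If $M$ is the classical Hessian there, the corrected one is $ZM+2MAM$, so massless moduli stay massless. At a classical vacuum with $D_i\Wg=0$ but $\Wg\neq0$ we have
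\begin{equation}
 W=\bigl(Z+A^{ij}\,\partial_iK\,\partial_jK\;\Wg\bigr)\,\Wg\,,
\end{equation}
so a small flux superpotential can only be renormalized multiplicatively.

Two examples over $B=\mathbb P^3$ show the sense in which Theorem 2 is sharp. First, the condition on the gradient cannot be dropped. The function
\begin{equation}
 W'=f\cdot\frac{\partial\Wg}{\partial f}
\end{equation}
is linear in $G$, satisfies conditions 1 and 2, and is finite at the conifold. At a general node $f\cdot\partial z/\partial f=xf(b)=-3x^3\neq0$, so $W'$ has a term $z^{1/2}$ and is not a multiple of $\Wg$. It is the first-order effect of a field redefinition which moves the conifold. Second, both structures in eq.~\eqref{structure} are allowed. Let $Q(f,g)$ be the irreducible polynomial defining $\Delta$, and let $d$ be its weight. It is invariant under $PGL(4)$, which has no nontrivial characters. Then $Q\,\Wg^{\,d+1}$ and $Q\,(W')^{d+1}$ have weight $-1$ and satisfy conditions 1, 2 and 4. Excluding them takes further input, such as the linear growth in condition 3.

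The proof of Theorem 1 uses only the Hodge-theoretic properties listed in \S2.1. It therefore also applies to the Landau-Ginzburg orientifolds of \cite{BBVW}, which have no K\"ahler moduli and no large-volume limit. It also covers superpotentials of the form $\int_XH_3\wedge\Omega_X$ on a threefold. If a three-form $\Pi$ obeys the bounds \eqref{bounds}, then so does its product with the holomorphic one-form of an auxiliary $T^2$ of variable modulus. The Yukawa coupling of the product is nonzero whenever that of $X$ is, and in that case $\Pi=c\,\Omega_X$. Under conditions 1--3 this fixes the heterotic $H$-flux superpotential and, through mirror symmetry, the Type IIA Ramond-Ramond one. In each case the statement concerns the part of $W$ which depends only on those fluxes and moduli.

The main restriction is that conditions 3 and 4 are physical assumptions, which we have not derived from a microscopic definition of F-theory. We also say nothing about terms which depend on the K\"ahler moduli, and these generically do lift Minkowski vacua in geometric compactifications \cite{Witten,PVW}. Finally, Theorem 2 relies on the generic singular fourfold having a single node. Extending it to bases with non-Higgsable gauge groups would require an analogue of eqs.~\eqref{parity} for each additional component of the discriminant.

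\begin{thebibliography}{99}

\bibitem{DS} M.~Dine and N.~Seiberg, ``Nonrenormalization theorems in superstring theory,'' Phys.\ Rev.\ Lett.\ {\bf 57} (1986) 2625.

\bibitem{Seiberg} N.~Seiberg, ``Naturalness versus supersymmetric non-renormalization theorems,'' hep-ph/9309335.

\bibitem{ILS} K.~Intriligator, R.~G.~Leigh and N.~Seiberg, ``Exact superpotentials in four dimensions,'' hep-th/9403198.

\bibitem{FLST} S.~Ferrara, D.~L\"ust, A.~Shapere and S.~Theisen, ``Modular invariance in supersymmetric field theories,'' Phys.\ Lett.\ B {\bf 225} (1989) 363.

\bibitem{GVW} S.~Gukov, C.~Vafa and E.~Witten, ``CFT's from Calabi-Yau four-folds,'' hep-th/9906070.

\bibitem{GKP} S.~B.~Giddings, S.~Kachru and J.~Polchinski, ``Hierarchies from fluxes in string compactifications,'' hep-th/0105097.

\bibitem{KKLT} S.~Kachru, R.~Kallosh, A.~Linde and S.~P.~Trivedi, ``De Sitter vacua in string theory,'' hep-th/0301240.

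\bibitem{BEQ} C.~P.~Burgess, C.~Escoda and F.~Quevedo, ``Nonrenormalization of flux superpotentials in string theory,'' hep-th/0510213.

\bibitem{Witten} E.~Witten, ``Non-perturbative superpotentials in string theory,'' hep-th/9604030.

\bibitem{Denef} F.~Denef, ``Les Houches lectures on constructing string vacua,'' arXiv:0803.1194.

\bibitem{BBVW} K.~Becker, M.~Becker, C.~Vafa and J.~Walcher, ``Moduli stabilization in non-geometric backgrounds,'' hep-th/0611001.

\bibitem{CDW} A.~Clingher, R.~Donagi and M.~Wijnholt, ``The Sen limit,'' arXiv:1212.4505.

\bibitem{Kim} M.~Kim, ``D$(-1)$-instanton superpotential in string theory,'' arXiv:2201.04634.

\bibitem{PVW} E.~Palti, C.~Vafa and T.~Weigand, ``Supersymmetric protection and the swampland,'' arXiv:2003.10452.

\bibitem{Griffiths} P.~A.~Griffiths, ``Periods of integrals on algebraic manifolds, III,'' Publ.\ Math.\ IH\'ES {\bf 38} (1970) 125.

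\bibitem{Schmid} W.~Schmid, ``Variation of Hodge structure: the singularities of the period mapping,'' Invent.\ Math.\ {\bf 22} (1973) 211, \S\S4 and 7.

\bibitem{Peters} C.~A.~M.~Peters, ``Rigidity for variations of Hodge structure and Arakelov-type finiteness theorems,'' Compositio Math.\ {\bf 75} (1990) 113.

\bibitem{Zuo} K.~Zuo, ``On the negativity of kernels of Kodaira-Spencer maps on Hodge bundles and applications,'' Asian J.\ Math.\ {\bf 4} (2000) 279.

\bibitem{Kollar} J.~Koll\'ar, ``Deformations of elliptic Calabi-Yau manifolds,'' arXiv:1206.5721.

\bibitem{Kodaira} K.~Kodaira, ``On stability of compact submanifolds of complex manifolds,'' Amer.\ J.\ Math.\ {\bf 85} (1963) 79.

\bibitem{Positivity} R.~Hartshorne, ``Ample vector bundles on curves,'' Nagoya Math.\ J.\ {\bf 43} (1971) 73; R.~Lazarsfeld, \emph{Positivity in Algebraic Geometry II}, Springer (2004), \S\S6.2 and 6.4.

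\end{thebibliography}

\end{document}
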